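\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\e{{\varepsilon}}
\def\D{{\cal D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\vskip10pt}

\title{The threshold for nontrivial global solutions of
semilinear wave equations\\ with the scale-invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For wave equations with the damping $\mu v_t/t$ and the source $|v|^p$,
arbitrary non-zero data of compact support have been conjectured to blow up
as long as $p$ does not exceed the larger of the Fujita exponent $p_F(n)$
and the shifted Strauss exponent $p_S(n+\mu)$.
We show in all space dimensions that this is true if and only if $p_F(n)\le p_S(n+\mu)$.
In the remaining ``heat-like'' domain, the threshold is still the Strauss exponent.
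Below it no small nontrivial solution is global, and above it
the data of global solutions contain a manifold of finite codimension.
Moreover, small multiples of any data with negative mass give global solutions
at and slightly below the Fujita exponent.
For $n\le3$ and large $\mu$, they do so down to $p_S(n+\mu)+O(\mu^{-3/2})$ if the data are smooth.
\end{abstract}

\section{Introduction}

This paper is concerned with the initial value problem
\begin{equation}\label{IVP}
\left\{
\begin{array}{ll}
\displaystyle v_{tt}-\Delta v+\frac{\mu}{t}v_t=|v|^p&\mbox{in}\quad\R^n\times[1,\infty),\\
v(x,1)=\e f(x),\ v_t(x,1)=\e g(x),&x\in\R^n,
\end{array}
\right.
\end{equation}
where $p>1$, $\mu\ge0$, $n+\mu>1$, $\e>0$, and $(f,g)\in H^1\times L^2$ has compact support.
A shift of time gives the other usual form of the damping, $\mu v_t/(1+t)$.
We denote the lifespan of the energy solution by $T(\e)$.

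Two exponents compete in (\ref{IVP}).
One is the Fujita exponent $p_F(n):=1+2/n$.
The other is the shifted Strauss exponent $p_S(n+\mu)$, where $p_S(N)$ is the positive root of
\[
\gamma(p,N):=2+(N+1)p-(N-1)p^2.
\]
The inequality $p_S(n+\mu)<p_F(n)$ holds exactly in the heat-like domain
\[
\mu>\mu_0(n):=\frac{n^2+n+2}{n+2}.
\]
As formulated by Kato, Takamura and Wakasa \cite{KTW}, the conjecture on (\ref{IVP}) says that,
for arbitrary fixed non-zero data and small $\e$,
\begin{equation}\label{conj}
T(\e)<\infty\quad\mbox{if}\quad1<p\le\max\{p_F(n),p_S(n+\mu)\},
\end{equation}
and that $T(\e)=\infty$ above this range, possibly with an upper bound on $p$.

The existence part was obtained by D'Abbicco for large $\mu$ \cite{D15} and for $n=1$ \cite{D21},
and by D'Abbicco, Lucente and Reissig \cite{DLR} for $\mu=2$ in low dimensions.
Further ranges are covered in \cite{HLY,HSZ,LWY},
and Li and Yin \cite{LY} have recently completed the heat-like domain for $n=3$.
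All these global solutions have $p>p_F(n)$.

The blow-up part is known under sign conditions on the data.
For $p\le p_S(n+\mu)$, see Lai, Takamura and Wakasa \cite{LTW},
Ikeda and Sobajima \cite{IS}, and Tu and Lin \cite{TL1,TL2}.
For $p\le p_F(n)$ and $\mu>1$, Wakasugi \cite{Wy} proved blow-up when the mass
\[
M:=\int_{\R^n}\{(\mu-1)f(x)+g(x)\}dx
\]
is positive. The lifespan expected in this case for $\mu>\mu_0(n)$ and $p<p_F(n)$ is
\begin{equation}\label{heat}
T(\e)\sim C\e^{-(p-1)/\{2-n(p-1)\}},
\end{equation}
where $\sim$ means two-sided bounds; see Wakasa \cite{Wa} for $n=1$, $\mu=2$.
It was discovered in \cite{KTW} that, for the same $n$ and $\mu$,
the lifespan is longer if $M=0$, and that it is then governed by $\gamma(p,n+\mu)$ for $p<2$.
See \cite{IKTW,LST} for related results.
In these works the data change the lifespan, but not the range of $p$ in which it is finite.

The purpose of this paper is to decide (\ref{conj}) for arbitrary data.
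We prove that, in every dimension,
\begin{center}
(\ref{conj}) is true if $\mu\le\mu_0(n)$, and false if $\mu>\mu_0(n)$.
\end{center}
In the heat-like domain we find the following picture for small data.
\[
\begin{array}{lll}
1<p<p_S(n+\mu)&\Longrightarrow&\mbox{only the zero solution is global},\\
p_S(n+\mu)<p\le p_F(n)&\Longrightarrow&\mbox{global solutions in finite codimension},\\
p_F(n)-\delta<p\le p_F(n)&\Longrightarrow&T(\e)=\infty\mbox{ if and only if }M<0.
\end{array}
\]
Thus nontrivial global solutions appear at the Strauss exponent, however large $\mu$ is.
In the setting of \cite{KTW} they appear at $p=1+\sqrt2$, while $p_F(1)=3$.
Of course, $p_F(n)$ keeps its role as the exponent up to which {\em some} small data blow up.

The blow-up theorem includes $\mu=0$.
It says that every nontrivial solution of $v_{tt}-\Delta v=|v|^p$ with compactly supported data
blows up if $n\ge2$ and $1<p\le p_S(n)$.
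For $n=3$ this goes back to John \cite{J} and Schaeffer \cite{Sc}.
The results in high dimensions that we know of, such as \cite{Si,TW,YZ}, assume sign conditions.

Our existence proof rests on an expansion of the propagator into self-similar modes.
The remainder is estimated in $L^{p+1}$ with a weight on the light cone,
a type of norm which comes from Georgiev, Lindblad and Sogge \cite{GLS}.
Removing finitely many modes is the Lyapunov--Perron method;
see Wayne \cite{Wn} for parabolic equations and \cite{GMP} for sign-changing solutions
in the sub-Fujita range.
Negative mass acts like the absorption in Gmira and V\'eron \cite{GV},
although (\ref{IVP}) has no maximum principle in general.
For the constant damping in low dimensions, global solutions under pointwise sign conditions
were studied by Li and Zhou \cite{LZ} and Fujiwara and Georgiev \cite{FG}.
Our blow-up proof uses test functions in the manner of \cite{ISW,Z}.
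Its new ingredient is a family of nonnegative solutions of the adjoint equation
which vanish near the data.

Section 2 contains the precise statements and says what is left open.
The existence theorems are proved in Sections 3 and 4, and the blow-up theorems in Section 5.

\section{Theorems and preliminaries}

For $k>1$, let $\D_k$ be the Hilbert space of $(f,g)\in H^1\times L^2$ supported in $\{|x|\le k\}$.
The data always belong to some $\D_k$.
The first three theorems give global solutions inside the range (\ref{conj}).

\begin{thm}\label{T1}
Let $n\ge1$, $\mu>\mu_0(n)$ and $p_S(n+\mu)<p\le p_F(n)$.
Then $\D_k=\D^0\oplus\D^1$, where $\D^0$ is closed, $\D^1\subset\{0\}\times C_0^\infty$ and
\[
\dim\D^1=\binom{\lfloor2/(p-1)\rfloor}{n},
\]
and there is a Lipschitz map $\Theta$ from a neighborhood of $0$ in $\D^0$ to $\D^1$,
with $\|\Theta(U)\|\le C\|U\|^p$, such that the solution with the data $U+\Theta(U)$ is global.
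In particular, there are arbitrarily small non-zero $C_0^\infty$ data with global solutions.
\end{thm}

\begin{thm}\label{T2}
Let $n\ge1$ and $\mu>\mu_0(n)$. There is $\delta=\delta(n,\mu)>0$ such that,
if $p_F(n)-\delta<p\le p_F(n)$ and $M<0$, then $T(\e)=\infty$ for all small $\e$.
For large $t$ we have, with constants depending only on $n,\mu,p$,
\[
\|v(t)\|_{L^1}\sim\left\{
\begin{array}{ll}
Ct^{n-2/(p-1)}&\mbox{if}\quad p<p_F(n),\\
C(\log t)^{-n/2}&\mbox{if}\quad p=p_F(n).
\end{array}\right.
\]
\end{thm}

\begin{thm}\label{T3}
Let $n\le3$, $1<p\le p_F(n)$ and
\begin{equation}\label{large}
\frac{4}{p-1}\le\mu-3-\sqrt{4\mu+1}.
\end{equation}
If $f,g\in C_0^\infty$ and $M<0$, then $T(\e)=\infty$ for all small $\e$.
\end{thm}

Since $p_S(n+\mu)=1+4/\mu+O(\mu^{-2})$, the least $p$ allowed by (\ref{large})
is $p_S(n+\mu)+O(\mu^{-3/2})$ as $\mu\to\infty$.
The next theorem has no sign condition.

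\begin{thm}\label{T4}
Let $n\ge1$, $\mu\ge0$, $n+\mu>1$, $1<p\le p_S(n+\mu)$ and $(f,g)\ne(0,0)$.
\par\noindent
{\rm(i)} We have $T(\e)<\infty$ for every $\e>0$ provided that
\begin{equation}\label{cond}
(\mu-1)(p-1)<2.
\end{equation}
This condition is automatic if $\mu\le n+1$, in particular if $\mu\le\mu_0(n)$.
\par\noindent
{\rm(ii)} For small $\e$, with $C$ independent of $\e$,
\[
T(\e)\le\left\{
\begin{array}{ll}
C\e^{-2p(p-1)/\gamma(p,n+\mu)}&\mbox{if $p<p_S(n+\mu)$},\\
\exp(C\e^{-p(p-1)})&\mbox{if $p=p_S(n+\mu)$ and (\ref{cond}) holds}.
\end{array}\right.
\]
{\rm(iii)} If $p<p_S(n+\mu)$, there is $\delta=\delta(n,\mu,p,k)>0$ such that
$T(\e)<\infty$ whenever $\e\|(f,g)\|\le\delta$.
\end{thm}

The last theorem shows that Theorem \ref{T2} needs $M<0$,
and that it cannot be extended to all $p>p_S(n+\mu)$ in general.

\begin{thm}\label{T5}
Let $n\ge1$, $\mu>\mu_0(n)$, $p_S(n+\mu)<p\le p_F(n)$ and $(f,g)\ne(0,0)$.
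\par\noindent
{\rm(i)} If $M\ge0$, then $T(\e)<\infty$ for every $\e>0$.
\par\noindent
{\rm(ii)} If $\mu\le n+1$, there is $\delta=\delta(n,\mu)>0$ such that (\ref{heat})
holds for small $\e$ when $M<0$ and $p<p_S(n+\mu)+\delta$.
\end{thm}

Part (i) is essentially the result of \cite{Wy} and is included for completeness.
Two questions are not settled here.
When (\ref{cond}) fails, we treat neither large data nor the endpoint $p=p_S(n+\mu)$.
Also, we do not determine the exact power at which data with $M<0$ start to give global solutions.

\medskip
We now fix notation. Put $r=|x|$, $N=n+\mu$, $\nu=(\mu-1)/2$ and
\[
a:=\frac2{p-1},\qquad b:=\frac{N-1}2+\frac1p,\qquad\mbox{so that}\quad
a-b=\frac{\gamma(p,N)}{2p(p-1)}.
\]
Thus $p\le p_F(n)$ means $a\ge n$, and $p\le p_S(N)$ means $a\ge b$. Note that $ap=a+2$.
We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $q'$ for the dual exponent, and
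\[
P:=\partial_t^2-\Delta+\frac\mu t\partial_t,\qquad\Gamma:=\{(x,t):t\ge1,\ r\le t+k\}.
\]
The Liouville transform is the identity
\begin{equation}\label{Liou}
(\partial_t^2-\Delta)(t^{\mu/2}v)=t^{\mu/2}\left(Pv+\Lambda t^{-2}v\right),
\qquad\Lambda:=\mu(\mu-2)/4.
\end{equation}
All our powers satisfy $(n-1)p<n+3$, so the standard local theory applies; see \cite{GiV,So}.
The solution in $C(H^1)\cap C^1(L^2)$ is unique in both directions of time,
is supported in $\Gamma$, and continues while its $H^1\times L^2$ norm is bounded.
On any fixed time interval it exists for small $\e$, and this norm is $O(\e)$.

Integrating the equation, we see that $I(t):=\int v\,dx$ satisfies
\begin{equation}\label{mass}
m(t):=tI'(t)+(\mu-1)I(t)=\e M+\int_1^t\!\!\int s\,Pv\,dxds .
\end{equation}
More generally, call $\phi=t^\mu\psi$ an adjoint solution if $\psi$ is smooth and $P\psi=0$. Put
\[
M_\phi:=\int\{\phi(g+\mu f)-\phi_tf\}\big|_{t=1}dx,\qquad[\phi]:=|\phi_t|+|\phi|/t .
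\]
Fix a smooth nonincreasing $\chi$ with $\chi(t)=1$ for $t\le1$ and $\chi(t)=0$ for $t\ge2$,
and set $\chi_T=\chi(t/T)$.
The formal adjoint of $P$ sends $\chi_T\phi$ to $\chi_T''\phi+\chi_T'(2\phi_t-\mu\phi/t)$. Hence
\begin{equation}\label{dual}
\left|\e M_\phi+\iint\chi_T\,\phi\,Pv\,dxdt\right|
\le\frac CT\int_T^{2T}\!\!\int|v|[\phi]\,dxdt\qquad(T\ge1).
\end{equation}
Both (\ref{mass}) and (\ref{dual}) also hold for solutions of the linear equation.

\section{Proof of Theorem \ref{T1}}

In this section and the next, $\mu>\mu_0(n)$ and $1<p\le p_F(n)$. Then $\mu>1$, $b>n$ and
\[
q:=p+1,\qquad\beta:=(n-1)\left(\frac12-\frac1q\right)<\frac1q .
\]
We fix $\kappa$ and $\ell$ such that
\begin{equation}\label{par}
0<\kappa<\frac1{pq},\qquad0<\ell<\mu-1,\qquad
n+\ell<b_\kappa:=\frac{N-1}2+\frac1q+\kappa .
\end{equation}
Since $b_\kappa\to b$ as $\kappa\to1/(pq)$, any positive $\ell<\min\{\mu-1,b-n\}$ can be used.
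With $w:=|1-r/t|^\kappa$, define
\[
\|V\|_{X(t)}:=t^{-n/q}\|wV\|_q,\qquad\|F\|_{Y(t)}:=t^{-n/q'}\|w^pF\|_{q'} .
\]
Then $\||V|^p\|_{Y(t)}=\|V\|_{X(t)}^p$, and H\"older's inequality gives
\begin{equation}\label{lip}
\big\||V|^p-|W|^p\big\|_{Y(t)}\le p\big(\|V\|_{X(t)}+\|W\|_{X(t)}\big)^{p-1}\|V-W\|_{X(t)} .
\end{equation}
For functions supported in $\{r\le Rt\}$ it also gives, because $pq\kappa<1$,
\begin{equation}\label{L1}
\|F\|_1\le C_Rt^n\|F\|_{Y(t)},\qquad\|V\|_1\le C_Rt^n\|V\|_{X(t)} .
\end{equation}

Let $E(t,s)F$ be the solution of $Pv=0$ with the data $(0,F)$ at time $s$.
With $\rho=|\xi|$, the symbol of $E(t,1)$ is
\begin{equation}\label{sym}
\frac\pi2t^{-\nu}\{J_\nu(\rho)Y_\nu(t\rho)-Y_\nu(\rho)J_\nu(t\rho)\}
=h(\rho)j(t\rho)-t^{1-\mu}j(\rho)h(t\rho).
\end{equation}
Here $j(z)$ and $h(z)$ are the multiples of $z^{-\nu}J_\nu(z)$ and $z^\nu Y_\nu(z)$
with $j(0)=1/(\mu-1)$ and $h(0)=1$. We use three classical facts on Bessel functions \cite{Wt}.
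\begin{itemize}
\item Since $\ell<2\nu$, there is an even polynomial $H$ with $H(0)=1$ and
$|(z\partial_z)^i(h-H)|\le C_iz^\ell$ for $0<z\le2$ and all $i\ge0$.
\item For $z\ge1/2$, both $j(z)$ and $z^{1-\mu}h(z)$ have the form
$z^{-\mu/2}\sum_\pm e^{\pm iz}A_\pm(z)$ with symbols $A_\pm$ of order zero.
\item For $\rho\ge1/2$, the symbol (\ref{sym}), written with Hankel functions, is
$t^{-\mu/2}\rho^{-1}\sum_\pm e^{\pm i(t-1)\rho}A_\pm(t,\rho)$,
where $A_\pm$ are symbols of order zero in $\rho$, uniformly in $t\ge1$.
\end{itemize}
For multi-indices with $|\alpha|<\ell$, set
\[
\phi_\alpha(x,s):=s\,(i\partial_\xi)^\alpha\{H(s|\xi|)e^{-ix\cdot\xi}\}\big|_{\xi=0},\qquad
\Phi_\alpha(t):={\cal F}^{-1}\left[\frac{(-i\xi)^\alpha}{\alpha!}j(t|\xi|)\right].
\]
The real polynomial $\phi_\alpha$ is homogeneous of degree $|\alpha|+1$ in $(x,s)$,
and equals $sx^\alpha$ plus terms of lower degree in $x$. In particular $\phi_0=s$.
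By the Paley--Wiener theorem, $\Phi_\alpha(t)$ is supported in $\{r\le t\}$.
The following expansion is the main linear estimate.

\begin{lem}\label{L:exp}
We have $\|\Phi_\alpha(t)\|_{X(t)}\le Ct^{-n-|\alpha|}$.
If $1\le s<t$ and $F$ is supported in $\{r\le Rs\}$ with $R\ge2$, then
\begin{equation}\label{exp}
\Big\|E(t,s)F-\sum_{|\alpha|<\ell}\Phi_\alpha(t)\int\phi_\alpha(y,s)F(y)dy\Big\|_{X(t)}
\le C_R\frac{s\,(s/t)^{n+\ell}}{(1-s/t)^{\beta}}\|F\|_{Y(s)},
\end{equation}
\begin{equation}\label{loc}
\|E(t,s)F\|_q\le C_{R,T}(t-s)^{-\beta}\|F\|_{Y(s)}\qquad\mbox{for}\ t\le T.
\end{equation}
\end{lem}

\begin{pf}
By scaling we may take $s=1$ and $\|F\|_{Y(1)}=1$.
All derivatives of $\hat F$ are then bounded by (\ref{L1}).
The functions to be estimated are supported in $\{r\le Rt\}$,
so it suffices to estimate each frequency piece on this ball.
We use a smooth partition into $|\xi|\le2/t$ and the annuli
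$\lambda/2\le|\xi|\le2\lambda$, where $\lambda t=2,4,8,\dots$.

Suppose that $A$ is supported in such an annulus and
$|\partial^\alpha A|\le C_\alpha\lambda^{-|\alpha|}$ for all $\alpha$.
By stationary phase, $G={\cal F}^{-1}[e^{\pm i\tau|\xi|}A]$ satisfies, for $\tau\ge0$ and any $K$,
\begin{equation}\label{ker}
|G(x)|\le C_K\lambda^n(1+\lambda\tau)^{-(n-1)/2}(1+\lambda|r-\tau|)^{-K}.
\end{equation}
For $\tau=t$, integration gives
\begin{equation}\label{piece}
(\lambda t)^{-\mu/2}\|G\|_{X(t)}\le C\lambda^n(\lambda t)^{-b_\kappa}.
\end{equation}
Hence the $\lambda$-piece of $\Phi_\alpha(t)$ has norm at most
$C\lambda^{n+|\alpha|}(\lambda t)^{-b_\kappa}$,
while its lowest piece is pointwise $O(t^{-n-|\alpha|})$.
As $n+|\alpha|<b_\kappa$, the first assertion follows,
and the pieces of $\Phi_\alpha(t)$ with $\lambda\ge1$ add up to $O(t^{-b_\kappa})$.

\par\noindent(i) Low frequencies.
\par
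The function on the left of (\ref{exp}) has the Fourier transform
\begin{equation}\label{rem}
j(t\rho)\{h(\rho)\hat F(\xi)-Q(\xi)\}-t^{1-\mu}h(t\rho)j(\rho)\hat F(\xi),
\end{equation}
where $Q$ consists of the terms of degree less than $\ell$ in the Taylor series of $H\hat F$.
For $\rho\le2$ we have $|\partial^\alpha(h\hat F-Q)|\le C_\alpha\rho^{\ell-|\alpha|}$ for all $\alpha$.
Since $\ell<\mu-1$, (\ref{rem}) is $O(t^{-\ell})$ for $\rho\le2/t$,
so the lowest piece is pointwise $O(t^{-n-\ell})$.
On an annulus with $\lambda<1$, (\ref{rem}) is a sum of terms
$\lambda^\ell(\lambda t)^{-\mu/2}e^{\pm it\rho}A$.
By (\ref{piece}) these pieces contribute at most
\[
C\sum_{\lambda}\lambda^{n+\ell}(\lambda t)^{-b_\kappa}\le Ct^{-n-\ell}.
\]

\par\noindent(ii) High frequencies.
\par
It remains to estimate the pieces $E_\lambda F$ of $E(t,1)F$ with $\lambda\ge1$.
Let $\eta_\lambda=\lambda^n\eta(\lambda\,\cdot)$,
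where $\eta$ is a Schwartz function with $\hat\eta=1$ on $|\xi|\le2$.
Then $E_\lambda F=E_\lambda(\eta_\lambda*F)$.
Put $w_1=|1-r|^\kappa$. The mean of $w_1^{-pq}$ over any ball of radius $1/\lambda$
is at most $C\lambda^{pq\kappa}$. So the inequality
\[
|\eta_\lambda*F|\le\big(|\eta_\lambda|*|w_1^pF|^{q'}\big)^{1/q'}\big(|\eta_\lambda|*w_1^{-pq}\big)^{1/q}
\]
yields $\|\eta_\lambda*F\|_{q'}\le C\lambda^{p\kappa}$.
Interpolating (\ref{ker}) with Plancherel's theorem, we get
\[
\|E_\lambda F\|_q\le Ct^{-\mu/2}(t-1)^{-\beta}\lambda^{\beta-2/q+p\kappa}.
\]
This is summable because $\beta<1/q$ and $p\kappa<1/q$.
It proves (\ref{loc}), as (\ref{sym}) is bounded for $\rho\le2$, $t\le T$.
On $|r-t|\le2R+2$ we have $w\le Ct^{-\kappa}$,
so this region contributes at most $Ct^{-b_\kappa}(1-1/t)^{-\beta}$ to (\ref{exp}).
Outside it, $||x-y|-(t-1)|\ge|r-t|/2$ for $|y|\le R$, and (\ref{ker}) gives
\[
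|E_\lambda F(x)|\le C\lambda^{n-1}t^{-(N-1)/2}(\lambda|r-t|)^{-K}.
\]
For large $K$ these terms contribute $O(t^{-b_\kappa})$ in total.
\end{pf}

\begin{lem}\label{L:ap}
There are bounded linear functionals $M_\alpha$ $(|\alpha|<\ell)$ on $\D_k$,
with $M_0(f,g)=M$ and $M_\alpha(0,g)=\int\phi_\alpha(x,1)g\,dx$, for which the following holds.
Let $Pv=F$ with data $U\in\D_k$ and ${\rm supp}\,F\subset\Gamma$, and put
$m_\alpha(t):=M_\alpha(U)+\int_1^t\!\int\phi_\alpha F\,dxds$. Then
\begin{align*}
\|v(t)\|_{X(t)}\le{}&C_0\sum_{|\alpha|<\ell}t^{-n-|\alpha|}|m_\alpha(t)|+C_k\|U\|t^{-n-\ell}\\
&+\int_1^tC(s)\frac{s\,(s/t)^{n+\ell}}{(1-s/t)^\beta}\|F(s)\|_{Y(s)}ds,
\end{align*}
where $C(s)=C_k$ for $s<k$, $C(s)=C_0$ for $s\ge k$, and $C_0$ does not depend on $k$.
\end{lem}

\begin{pf}
We apply (\ref{exp}) to the Duhamel term, with $R=k+1$ for $s<k$ and $R=2$ for $s\ge k$.
Let $U=(f,g)$, let $v_f$ solve $Pv_f=0$ with the data $(f,0)$, and put $F_0=P((1-\chi)v_f)$.
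Then $F_0$ vanishes for $t\ge2$, and $\|F_0(t)\|_2\le C\|f\|_{H^1}$.
For $t\ge2$ the linear part of $v$ is
\begin{equation}\label{data}
E(t,1)g+\int_1^2E(t,s)F_0(s)ds .
\end{equation}
Define $M_\alpha(U)=\int\phi_\alpha(x,1)g\,dx+\iint\phi_\alpha F_0\,dxds$ and use (\ref{exp}) again.
For $t\le2$ the linear part is estimated by $H^1\subset L^q$.
Finally, (\ref{mass}) gives $\iint sF_0\,dxds=(\mu-1)\int f\,dx$.
\end{pf}

\begin{lem}\label{L:cont}
Let $v$ be supported in $\Gamma$ and solve the Duhamel form of (\ref{IVP}) on $[1,T)$, $T<\infty$,
with $\|v(t)\|_{X(t)}$ bounded. Then $v$ is the energy solution, and it continues beyond $T$.
\end{lem}

\begin{pf}
By (\ref{lip}), (\ref{loc}) and Gronwall's inequality,
$v$ agrees with the energy solution while the latter exists.
By (\ref{loc}), $\|v(t)\|_q$ is bounded, hence so is $\|v(t)\|_2$.
The Gagliardo--Nirenberg inequality gives
$\||v|^p\|_2\le C\|\nabla v\|_2^{n(p-1)/2}$.
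As $n(p-1)/2\le1$, the energy stays bounded.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
Now $n\le a<b$. Also $\gamma(p,N)<0$ implies $(N-1)p>2$, that is, $b-n<\mu-1$.
So we can choose $d$, and $\ell$ as in (\ref{par}), with
\[
a<d<n+\ell<\min\{b,\lfloor a\rfloor+1\}.
\]
Then $|\alpha|<\ell$ means $n+|\alpha|\le\lfloor a\rfloor$,
and there are $\binom{\lfloor a\rfloor}{n}$ such $\alpha$.
The polynomials $\phi_\alpha(\cdot,1)$ are linearly independent.
Hence there are $g_\alpha\in C_0^\infty(\{r<1\})$ with $M_{\alpha'}(0,g_\alpha)=\delta_{\alpha\alpha'}$.
Let $\D^1$ be spanned by the $(0,g_\alpha)$, and let $\D^0=\bigcap\ker M_\alpha$.

We work in the Banach space of functions supported in $\Gamma$ with the norm
$\|v\|:=\sup_{t\ge1}t^d\|v(t)\|_{X(t)}$.
Given $U\in\D^0$, let ${\cal T}v$ solve $P({\cal T}v)=|v|^p$ with the data
\begin{equation}\label{corr}
U-\sum_{|\alpha|<\ell}(0,g_\alpha)\int_1^\infty\!\!\int\phi_\alpha|v|^pdxds .
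\end{equation}
Since $dp>d+2$, we have $\||v(s)|^p\|_{Y(s)}\le s^{-d-2}\|v\|^p$.
By (\ref{L1}) and $n+|\alpha|<d$, the integrals in (\ref{corr}) converge,
and the moments of ${\cal T}v$ satisfy
\[
|m_\alpha(t)|=\left|\int_t^\infty\!\!\int\phi_\alpha|v|^pdxds\right|\le Ct^{n+|\alpha|-d}\|v\|^p .
\]
Lemma \ref{L:ap} and $d<n+\ell$ give $\|{\cal T}v\|\le C\|U\|+C\|v\|^p$.
In the same way, (\ref{lip}) gives
\[
\|{\cal T}v-{\cal T}\tilde v\|\le C(\|v\|+\|\tilde v\|)^{p-1}\|v-\tilde v\|.
\]
For small $U$, the map ${\cal T}$ has a fixed point with $\|v\|\le2C\|U\|$, which is Lipschitz in $U$.
It is a global energy solution by Lemma \ref{L:cont},
and its data (\ref{corr}) have the required form $U+\Theta(U)$.
Since $\D^0$ has finite codimension, it contains non-zero $C_0^\infty$ data.
\end{pf}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

We first show that a negative mass controls the whole solution. Put
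\[
\sigma:=2-n(p-1)=(p-1)(a-n),\qquad z(t):=t^\sigma|m(t)|^{p-1}.
\]

\begin{lem}\label{L:z}
Let $p_S(N)\le p\le p_F(n)$ and $M<0$.
There are positive constants $z_0,c_1,C_1$ depending only on $n,\mu$,
and a time $t_1$ independent of $\e$, such that the following holds for small $\e$.
We have $z(t_1)\sim C\e^{p-1}$. From $t_1$ on, as long as $z\le z_0$,
the solution continues, $m<0$, and
\begin{gather}
c_1|m|\le\|v\|_1\le C_1|m|,\qquad t^2\|v\|_p^p\ge c_1z|m|,\label{size}\\
\sigma z-C_1z^2\le tz'\le\sigma z-c_1z^2.\label{logi}
\end{gather}
\end{lem}

\begin{pf}
Choose $\kappa$ and $\ell<1$ satisfying (\ref{par}) for $p=p_F(n)$.
They satisfy (\ref{par}) for all smaller $p$,
and the constants of Lemmas \ref{L:exp} and \ref{L:ap} are uniform on $[p_S(N),p_F(n)]$.
Only $\alpha=0$ occurs, and $m_0=m$. Take $t_1\ge k$ so large that
\[
C_k\|(f,g)\|t_1^{-\ell}\le\frac{|M|}4,\qquad t_1^{1-\mu}\le\frac14,\qquad
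t_1^{1-\mu}\|f\|_1\le\frac{|M|}{8(\mu-1)}.
\]
For small $\e$ we have $m(t_1)=\e M+O(\e^p)\le\e M/2$.
The part $s\le t_1$ of the integral in Lemma \ref{L:ap} is $O(\e^pt^{-n-\ell})$.
Thus $V(t):=t^n\|v(t)\|_{X(t)}$ satisfies, for $t\ge t_1$,
\begin{equation}\label{V}
V(t)\le C_0|m(t)|+|m(t_1)|\Big(\frac{t_1}t\Big)^\ell
+C_0\int_{t_1}^t\frac{(s/t)^\ell}{(1-s/t)^\beta}s^\sigma V(s)^p\frac{ds}s .
\end{equation}
By (\ref{mass}) and (\ref{L1}), we also have $0\le tm'=t^2\|v\|_p^p\le C_0t^\sigma V^p$,
after enlarging $C_0$.

Put $A=C_0+3$. Suppose that $m<0$, $V\le A|m|$ and $z\le z_0$ on $[t_1,T)$;
this is true for $T$ near $t_1$. Then
\begin{equation}\label{up}
tm'\le C_0A^pz|m|.
\end{equation}
Choose $z_0$ so that
\[
C_0A^pz_0\le\frac\ell2,\qquad C_0A^pz_0\int_0^1\tau^{\ell/2-1}(1-\tau)^{-\beta}d\tau\le1 .
\]
Then $|m(s)|\le(t/s)^{\ell/2}|m(t)|$ for $t_1\le s\le t<T$.
So $m$ cannot reach $0$, and (\ref{V}) gives $V\le(C_0+2)|m|$.
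By continuity and Lemma \ref{L:cont}, the solution and these bounds persist as long as $z\le z_0$.

Next, $(t^{\mu-1}I)'=t^{\mu-2}m$ and $m$ is nondecreasing. Hence
\[
I(t)\le t^{1-\mu}I(1)+\frac{1-t^{1-\mu}}{\mu-1}m(t)\le\frac{m(t)}{2(\mu-1)}.
\]
Here we used the choice of $t_1$ and $\e|M|(t_1/t)^{\mu-1}\le2|m(t)|$.
This, (\ref{L1}) and H\"older's inequality on $\{r\le2t\}$ give (\ref{size}).
Finally $tz'=\sigma z-(p-1)z\,tm'/|m|$, so (\ref{logi}) follows from (\ref{size}) and (\ref{up}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{T2}]
Take $\delta$ so small that $p>p_S(N)$ and $\sigma<c_1z_0/2$.
By (\ref{logi}), $z'<0$ wherever $z=z_0/2$.
So $z$ never reaches this value, and the solution is global.
We can write (\ref{logi}) as $c_1\le t(1/z)'+\sigma/z\le C_1$.
For large $t$, therefore, $z$ is comparable to $\sigma$ if $\sigma>0$, and to $1/\log t$ if $\sigma=0$.
The decay rates follow from (\ref{size}).
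\end{pf}

\begin{pf}[Proof of Theorem \ref{T3}]
We construct a subsolution and a supersolution.
Since $a\ge n\ge1$, (\ref{large}) implies $\mu\ge12$, $\mu\ge2a+10$ and
\[
(a+2)(\mu-1-a)=\frac{(\mu+1)^2-(\mu-3-2a)^2}4\le\Lambda .
\]
Let $\underline v=-c_*t^{-a}$ with $c_*^{p-1}=a(\mu-1-a)$.
Then $P\underline v=|\underline v|^p$,
and $\Lambda t^{-2}v+|v|^p$ is nondecreasing in $v\ge\underline v$.

\par\noindent(i) Linear asymptotics.
\par
The mode $\Phi_0$ is a positive multiple of $t^{-n}(1-r^2/t^2)_+^{(\mu-n-1)/2}$.
In particular $t\partial_t\Phi_0\ge-n\Phi_0$.
If $F\in C_0^\infty$ and $Q=\hat F(0)$, then (\ref{rem}) and its image under $t\partial_t$ are bounded by
\[
C\rho(1+t\rho)^{1-\mu/2}+Ct^{1-\mu/2}(1+\rho)^{-n-1}.
\]
The integral of this in $\xi$ is $O(t^{-n-1})$, because $\mu/2>n+2$.
By scaling and (\ref{data}), the solution of $Pv^0=0$ with the data $(f,g)$ satisfies
\begin{equation}\label{asym}
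|v^0-M\Phi_0|+t|\partial_t(v^0-M\Phi_0)|\le Ct^{-n-1}.
\end{equation}
Likewise $|v^1|+t|v^1_t|\le Ct^{-n}$ if the data of $v^1$ and $Pv^1$ are smooth and compactly supported.

\par\noindent(ii) The supersolution.
\par
Put $d=a+1$. For $L\ge1$ define
\[
\theta(t):=\Big(\frac{L+1}{L+t}\Big)^{d-n},\qquad B(t):=\frac{t^{1-n}\theta(t)}{L+t},\qquad
Z:=B(t)\Psi(x/t),
\]
where $\Psi$ is smooth and positive, and $\Psi(y)=|y|^{-K}$ for $|y|\ge1/2$.
We have $-d\le tB'/B\le0$, and $t^2B''/B$ is bounded uniformly in $L$. For $r\ge t/2$,
\[
\frac{t^2PZ}{Z}\ge K(N-3-2d)-C-K(K+2-n)\Big(\frac{t^2}{r^2}-1\Big).
\]
Since $N-3-2d>0$, we can fix a large $K$ and then $r_0\in(1/2,1)$
so that the right side is at least $1$ for $r\ge r_0t$. Thus
\[
PZ\ge t^{-2}B\{\Psi(x/t)-C_2{\bf1}_{r\le r_0t}\}.
\]
Here and below, numbered constants do not depend on $L$. For any $W$ we have
\[
P(\theta W)=\theta PW-\frac{(d-n)\theta}{L+t}\left\{2W_t+\Big(\frac\mu t-\frac{d-n+1}{L+t}\Big)W\right\}.
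\]
So (\ref{asym}), $M<0$ and $\mu-n-d-1>0$ give
\[
P(\theta v^0)\ge t^{-2}B\{c_3{\bf1}_{r\le r_0t}-C_3t^{-1}{\bf1}_\Gamma\}.
\]
Set $\delta_1=c_3/C_2$. Choose $t_2$ with $C_3/t_2\le\delta_1\Psi(x/t)/3$ on $\Gamma$.
Let $Pv^1=F_1$ with the data $(0,g_1)$, where $F_1,g_1\ge0$ are smooth and compactly supported,
$F_1=1$ on $\Gamma\cap\{t\le t_2\}$, and $g_1=1$ on $\{r\le k\}$. By (i),
\[
P(\theta v^1)\ge\theta F_1-C_4t^{-2}B\Psi(x/t).
\]
Set $\delta_2=\delta_1/(3C_4)$ and $\overline v:=\e(\theta v^0+\delta_2\theta v^1+\delta_1Z)$.
If $L\ge C_3/\delta_2$, then $\delta_2\theta\ge C_3t^{-3}B$. Adding the three inequalities, we obtain
\begin{equation}\label{super}
P\overline v\ge\frac{\e\delta_1}3t^{-2}B\Psi(x/t).
\end{equation}

\par\noindent(iii) Comparison.
\par
For $n\le3$, Kirchhoff's formula shows that the Duhamel operator of $\partial_t^2-\Delta$ is positive.
It also shows that a free wave with data $(u_0,u_1)$ is nonnegative if
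$u_0\ge0$ and $u_1\ge|\nabla u_0|$.
Let $U=\e(f,g+\mu f/2)$, which are the data of $t^{\mu/2}v$.
The data of $t^{\mu/2}\overline v$ minus $U$ are
\[
\e\big(\delta_1Z,\ \delta_2g_1+\theta'f+\delta_1(Z_t+\mu Z/2)\big)\big|_{t=1}.
\]
For $r\ge k$ we have $Z_t+\mu Z/2\ge KZ\ge|\nabla Z|$ at $t=1$, as $\mu/2\ge d$.
For $r\le k$, all terms except $\delta_2g_1=\delta_2$ are $O(1/L)$, and so is $\nabla Z$.
Hence the positivity criterion holds for a large $L$, which we now fix.
Since $\mu/2>a$, it also holds for $U$ minus the data of $t^{\mu/2}\underline v$ when $\e$ is small.

Now $B\sim Ct^{-d}$, $|\overline v|\le C\e t^{-d}\Psi(x/t)$ and $dp>d+2$.
For small $\e$ we get $\overline v\ge\underline v$, and $P\overline v\ge|\overline v|^p$ by (\ref{super}).
Therefore the integral operator obtained from (\ref{Liou}) is order preserving
on $\{\underline v\le v\le\overline v\}$ and maps this set to itself.
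Monotone iteration gives a bounded global solution.
By uniqueness of bounded solutions in backward cones, it is supported in $\Gamma$.
Hence it is the energy solution.
\end{pf}

\section{Proofs of Theorems \ref{T4} and \ref{T5}}

In this section $\mu\ge0$ and $N>1$. We study the scale-invariant quantity
\[
y(T):=T^{a+1-n}\int_T^{2T}\!\!\int|v|^pdxdt,\qquad2k\le T<T(\e)/3 .
\]
Test the equation with $\vartheta(t/T)^{2p'}$, where $0\le\vartheta\in C_0^\infty((1/2,3))$
and $\vartheta=1$ on $[1,2]$. The data do not appear, and H\"older's inequality gives
$\iint\vartheta^{2p'}|v|^p\le CT^{n+1-2p'}$. Since $2p'=a+2$, this means
\begin{equation}\label{univ}
y(T)\le C_*(n,\mu,p).
\end{equation}
Put $\rho:=t+k-r$, which is nonnegative on $\Gamma$, and $\zeta:=(\mu-n+1)/2$.
For $K>1/p'$ and $k\le S\le T$, H\"older's inequality also gives
\begin{equation}\label{hol}
\frac{S^{a-n}}T\Big(\frac TS\Big)^{\zeta}\int_T^{2T}\!\!\int|v|\Big(1+\frac\rho S\Big)^{-K}dxdt
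\le C\Big(\frac TS\Big)^{b-a}y(T)^{1/p}.
\end{equation}

To contradict (\ref{univ}) without any information on the data, we use the following function.
It is built from the classical mean value formulas of Darboux and Asgeirsson.
When $\mu<n-1$, the roles of $t$ and $r$ are exchanged.

\begin{lem}\label{L:psi}
There is a smooth solution $\psi\ge0$ of $P\psi=0$ in $t>0$ such that
\begin{align}
&\psi=0&&\mbox{if }t+r\le2,\label{p1}\\
&\psi\ge ct^{-(N-1)/2}&&\mbox{if $t\ge3$, $r\le t+1$, and $t\le6$ or $r\ge t-1$},\label{p2}\\
&[\psi]\le Ct^{-(N-1)/2}(2+t-r)^{\zeta-2}&&\mbox{if $t\ge1$, $r\le t+1$}.\label{p3}
\end{align}
\end{lem}

\begin{pf}
For $\alpha_1>\alpha_2>0$, let $\omega$ be the probability measure on the complex unit disc
with density proportional to
\[
(1-|z|^2)^{(\alpha_1-\alpha_2)/2-1}|{\rm Im}\,z|^{\alpha_2-1}.
\]
We include the weak limits. For $\alpha_2=0$ the density is $c(1-z^2)^{\alpha_1/2-1}$ on $[-1,1]$.
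For $\alpha_1=\alpha_2>0$ it is $c|{\rm Im}\,z|^{\alpha_2-1}$ on the unit circle.
For a smooth even function $\eta$, the mean $W(s_1,s_2):=\int\eta(|s_2+s_1z|)d\omega(z)$ satisfies
\begin{equation}\label{Darb}
\partial_1^2W+\frac{\alpha_1}{s_1}\partial_1W=\partial_2^2W+\frac{\alpha_2}{s_2}\partial_2W .
\end{equation}
Indeed, for integers $\alpha_1>\alpha_2>0$, $W$ is the spherical mean in $\R^{\alpha_1+1}$
of a radial function of $\alpha_2+1$ of the variables, and (\ref{Darb}) is Darboux's equation.
The moments of $\omega$ are rational in $(\alpha_1,\alpha_2)$.
So (\ref{Darb}) holds for all parameters when $\eta$ is an even polynomial,
and for general $\eta$ by approximation.

Take $\eta\ge0$ supported in $2<|s|<7$ with $\eta=1$ on $[3,6]$, and define $\psi=W$ with
\[
(s_1,s_2,\alpha_1,\alpha_2)=\left\{
\begin{array}{ll}
(t,r,\mu,n-1)&\mbox{if}\quad\mu\ge n-1,\\
(r,t,n-1,\mu)&\mbox{if}\quad\mu<n-1.
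\end{array}\right.
\]
Then $P\psi=0$, and (\ref{p1}) is clear. As $\alpha_1+\alpha_2=N-1$, we have
\begin{equation}\label{meas}
c\delta^{(N-1)/2}\le\omega\{4\delta/5\le|z+1|\le\delta\}\le\omega\{|z+1|\le\delta\}\le C\delta^{(N-1)/2}
\end{equation}
for $0<\delta\le1$.
If $t\ge6$ and $|t-r|\le1$, the integrand equals $1$ for $4\le s_1|z+1|\le5$, which gives (\ref{p2}).
If $3\le t\le6$ and $r\le t+1$, then $|s_2+s_1z|$ takes the value $t$ on ${\rm supp}\,\omega$,
because this set is connected and contains $\pm1$.
So $\psi>0$ on this compact region.

It suffices to prove (\ref{p3}) for large $t$.
If $t-r\le14$, the integrands of $\psi$ and $\psi_t$ vanish unless $s_1|z+1|\le21$,
and (\ref{meas}) applies.
If $t-r>14$ and $\mu\le n-1$, then $\psi=0$,
since $|s_2+s_1z|\ge t-r$ on ${\rm supp}\,\omega$.
If $t-r>14$ and $\mu>n-1$, we differentiate
\[
\psi=ct^{1-\mu}\int_{\R^n}(t^2-|x-x'|^2)^{\zeta-1}\eta(|x'|)dx',
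\]
in which $t^2-|x-x'|^2$ is comparable to $t(t-r)$.
\end{pf}

For $S\ge S_0:=k+2$, define
\[
\phi_S:=S^{a+1-n}\Big(\frac tS\Big)^\mu\psi\Big(\frac xS,\frac tS\Big),\qquad
A(S,T):=\iint\chi_T\,\phi_S|v|^pdxdt .
\]
By (\ref{p1}), $M_{\phi_S}=0$. So (\ref{dual}) and (\ref{p3}) show that, for $S\le T$,
\begin{equation}\label{Aup}
A(S,T)\le C\frac{S^{a-n}}T\Big(\frac TS\Big)^{\zeta}\int_T^{2T}\!\!\int|v|\Big(1+\frac\rho S\Big)^{\zeta-2}dxdt .
\end{equation}
On the other hand, (\ref{p2}) gives
\begin{equation}\label{Alow}
A(S,T)\ge c\,y(3S)\qquad\mbox{for}\ T\ge6S .
\end{equation}
Note that $2-\zeta>1/p'$ is equivalent to $b>\mu-1$, that is, to $\mu<n+1+2/p$.

\begin{lem}\label{L:key}
Let $b>\mu-1$. Then $A(S,T)\le C(T/S)^{b-a}y(T)^{1/p}$ for $S_0\le S\le T$, and
\begin{equation}\label{key}
\int_{3S_0}^{T/2}\Big(\frac ST\Big)^{p(b-a)}y(S)^p\frac{dS}S\le Cy(T)\qquad\mbox{for}\ T\ge6S_0 .
\end{equation}
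The constant depends only on $n,\mu,p$, and is locally uniform in $p$.
\end{lem}

\begin{pf}
Put $w_0(s)=\min\{s,1/s\}^\delta$, with $\delta>0$ so small that
\[
\int_0^\infty(1+s)^{(\zeta-2)p'}w_0(s)^{-p'/p}ds<\infty .
\]
Inserting $w_0(\rho/S)^{\pm1/p}$ in (\ref{Aup}) before using H\"older's inequality, we obtain
\[
\Big(\frac ST\Big)^{p(b-a)}A(S,T)^p\le CT^{a+1-n}\int_T^{2T}\!\!\int w_0\Big(\frac\rho S\Big)|v|^pdxdt .
\]
The first claim follows from $w_0\le1$.
The second follows from (\ref{Alow}) and $\int_0^\infty w_0(\rho/S)dS/S=2/\delta$.
\end{pf}

\begin{lem}\label{L:it}
Let $0<B\le1$. Assume that $B\le y\le C_*$ on $[T_0,T_1]$, and that
$y(T)\ge c\int_{T_0}^{T/2}y(S)^pdS/S$ on $[2T_0,T_1]$.
Then $\log(T_1/T_0)\le CB^{1-p}$, where $C=C(p,c,C_*)$.
\end{lem}

\begin{pf}
Put $\tau_0=T_0$ and $\tau_{i+1}=2\tau_i\exp\{2(2^iB)^{1-p}/c\}$.
By induction, $y\ge2^iB$ on $[\tau_i,T_1]$.
So $T_1<\tau_i$ for the first $i$ with $2^iB>C_*$.
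This $i$ is at most $C\log(2/B)\le CB^{1-p}$.
\end{pf}

For the lifespan we need one adjoint solution which does see the data.
We take it from the family used in \cite{TL1,YZ}.

\begin{lem}\label{L:det}
If $(f,g)\ne(0,0)$, there are an adjoint solution $\phi$ and $\lambda>0$ such that
$M_\phi\ne0$ and $|\phi|+|\phi_t|\le Ct^\zeta e^{-\lambda\rho/2}$ on $\Gamma$.
\end{lem}

\begin{pf}
For $\lambda>0$ and $|\omega|=1$, the adjoint solution
$t^{\nu+1}K_\nu(\lambda t)e^{\lambda\omega\cdot x}$ has the pairing
\[
M(\lambda,\omega)=K_\nu(\lambda)\int e^{\lambda\omega\cdot x}(g+\nu f)dx
-\lambda K_\nu'(\lambda)\int e^{\lambda\omega\cdot x}f\,dx
\]
with the data. Suppose that this vanishes identically.
Continue $\lambda$ analytically to $e^{i\pi}\lambda$ and replace $\omega$ by $-\omega$.
Since $K_\nu(e^{i\pi}\lambda)=e^{-i\pi\nu}K_\nu(\lambda)-i\pi I_\nu(\lambda)$,
the same identity holds with $I_\nu$ in place of $K_\nu$.
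The Wronskian of $K_\nu$ and $I_\nu$ is not zero.
So both integrals vanish for all $\lambda,\omega$, and $f=g=0$, a contradiction.

Hence $M(\lambda,\cdot)\not\equiv0$ for some $\lambda$. We take
\[
\phi=t^{\nu+1}K_\nu(\lambda t)\int_{S^{n-1}}e^{\lambda\omega\cdot x}M(\lambda,\omega)d\omega .
\]
Then $M_\phi>0$ and $|\phi|+|\phi_t|\le Ct^{\mu/2}(1+r)^{-(n-1)/2}e^{-\lambda(t-r)}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T4}]
We have $a\ge b$, and (\ref{cond}) means $a>\mu-1$.
If $\mu\le n+1$, then $b>\mu-1$, so (\ref{cond}) holds.

\par\noindent(i) Data of any size.
\par
Suppose that $v$ is global. By backward uniqueness, $y(3S_0)>0$.
So $A(S_0,T)\ge c>0$ for large $T$ by (\ref{Alow}).
If $b>\mu-1$, Lemma \ref{L:key} gives $y(T)\ge cT^{p(a-b)}$.
For $a>b$ this contradicts (\ref{univ}).
For $a=b$ it contradicts Lemma \ref{L:it}, in view of (\ref{key}).
If $b\le\mu-1<a$, then (\ref{Aup}), H\"older's inequality and (\ref{univ}) give
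$A(S_0,T)\le CT^{\mu-1-a}\log T\to0$, again a contradiction.

\par\noindent(ii-a) The lifespan in the case of $b>\mu-1$.
\par
Take $\phi$ from Lemma \ref{L:det} and put $S_i=2^iS_0$.
Given a point of $\Gamma$ with $t\ge3S_0$, let $i$ be the least index with $t-r\le S_i$ or $t\le6S_i$.
Then $t\ge3S_i$, and $\rho\ge S_i/2$ if $i\ge1$.
By (\ref{p2}), $\phi_{S_i}\ge cS_i^{a+1-n-\zeta}t^\zeta$ at this point. Therefore
\[
|\phi|\le C\sum_{S_i\le t/3}e^{-\lambda S_i/8}\phi_{S_i}\qquad\mbox{on}\ \Gamma\cap\{t\ge3S_0\}.
\]
The integral of $|\phi||v|^p$ over $t\le3S_0$ is $O(\e^p)$.
So (\ref{dual}), (\ref{hol}) and Lemma \ref{L:key} give
$\e|M_\phi|\le C\e^p+CT^{b-a}y(T)^{1/p}$ for $T\ge3S_0$. For small $\e$ we obtain
\begin{equation}\label{low}
y(T)\ge c\,\e^pT^{p(a-b)} .
\end{equation}
If $a>b$, (\ref{univ}) yields $T(\e)\le C\e^{-1/(a-b)}$, which is the first bound.
If $a=b$, then (\ref{cond}) places us in the present case,
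and Lemma \ref{L:it} with $B=c\e^p$ yields the second bound.

\par\noindent(ii-b) The lifespan in the case of $b\le\mu-1$, $a>b$.
\par
Here $\mu>n+1$, so $p<p_F(n)$ and $H^1\subset L^{2p}$.
We prove (\ref{low}) by an energy estimate near the light cone.
Let $u=t^{\mu/2}v$ and $u^0=t^{\mu/2}v^0$, where $Pv^0=0$ with the data $(f,g)$. By (\ref{Liou}),
\begin{equation}\label{u}
u_{tt}-\Delta u=\Lambda t^{-2}u+t^{-\mu/a}|u|^p .
\end{equation}
For $L\ge2$, the energy inequality holds on the sets $\Omega_L(t):=\{r>t-L\}$,
and their Sobolev constants are uniform. Integration along rays from $r=t+k$ gives
\[
\|u(t)\|_{L^2(\Omega_L(t))}\le(\min\{t,L\}+k)\|\nabla u(t)\|_{L^2(\Omega_L(t))}.
\]
Gronwall's inequality now shows $\|u^0(t)\|_{H^1(\Omega_L(t))}\le CL^C$ for all $t$.
Together with a continuity argument, it also shows
\begin{equation}\label{pert}
\|(u-\e u^0)(t)\|_{H^1(\Omega_L(t))}\le C_L\e^pJ(t),\qquad J(t):=\int_1^ts^{-\mu/a}ds,
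\end{equation}
as long as $v$ exists and $\e^{p-1}J(t)$ is small. Put
\[
{\cal N}_L(u):=T^{-(n+1)/2}\int_T^{2T}\!\!\int_{\Omega_L(t)}|u|\,dxdt .
\]
By Schwarz's inequality, ${\cal N}_L(u^0)\le CL^C$.
Applying (\ref{dual}) to $v^0$ and the function $\phi$ of Lemma \ref{L:det}, we get
\[
|M_\phi|\le C{\cal N}_L(u^0)+C\sum_{i\ge0}e^{-\lambda(L+i)/2}(L+i+1)^C .
\]
So we can fix a large $L$ with ${\cal N}_L(u^0)\ge c>0$ for all $T$.

Let $T=R\e^{-1/(a-b)}$ with a fixed $R$, and suppose that $3T<T(\e)$.
As $\mu>b$, we have $J(2T)\le CT^{(a-b)/a}\le C_R\e^{-(p-1)/2}$.
Hence (\ref{pert}) gives ${\cal N}_L(u)\ge c\e/2$ for small $\e$.
By (\ref{hol}) with $S=k$,
\begin{equation}\label{NL}
{\cal N}_L(u)\le CT^{b-a}y(T)^{1/p}.
\end{equation}
This proves (\ref{low}) with $c$ independent of $R$, which contradicts (\ref{univ}) for large $R$.

\par\noindent(iii) Uniformity in the data.
\par
By (i) we may assume $b<a\le\mu-1$, so that $J(\infty)<\infty$.
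Suppose that there are global solutions $v_i=t^{-\mu/2}u_i$ with data $\e_i(f_i,g_i)$,
where $\|(f_i,g_i)\|=1$ and $\e_i\to0$.
We may assume that $(f_i,g_i)$ converges weakly in $\D_k$.
The argument in (ii-b) uses only $k$, the norm of the data, $\phi$, and a lower bound of $|M_\phi|$.
By Lemma \ref{L:det}, the weak limit must therefore be zero.

Let $W_i$ be the free wave with the data $(f_i,g_i+\mu f_i/2)$ at $t=1$.
By Rellich's theorem, $\|\nabla_{t,x}W_i\|_2\to1$.
The explicit fundamental solution gives
\[
|\nabla_{t,x}W_i|\le C_kt^{-(n-1)/2}(t-r)^{-(n+1)/2}\qquad\mbox{for}\ t-r\ge2k+2.
\]
So we can fix $L$ such that $\|\nabla_{t,x}W_i\|_{L^2(\Omega_L(t))}\ge1/2$ for all $t$ and large $i$.
By (\ref{pert}) and Rellich's theorem, $\|u_i(t)/\e_i\|_{L^2(\Omega_L(t))}$ is uniformly bounded
and tends to zero for each $t$.
Hence the right side of (\ref{u}), restricted to $\Omega_L(t)$, is $o(\e_i)$ in $L^1([1,\infty);L^2)$.
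For one large $i$, which we fix, $u=u_i$ thus satisfies
\begin{equation}\label{stay}
\inf_{t\ge1}\|\nabla_{t,x}u(t)\|_{L^2(\Omega_L(t))}>0 .
\end{equation}

In $\Omega_L(t)$, $u$ agrees with a wave whose source is in $L^1L^2$.
Such a wave is asymptotic in energy to a free one.
By the radiation field theorem \cite{CL,Fr}, there is $G\in L^2(\R\times S^{n-1})$ with
\[
\big\|\nabla_{t,x}u-r^{-(n-1)/2}G(r-t,x/r)\,(-1,x/r)\big\|_{L^2(\Omega_L(t))}\to0
\qquad(t\to\infty).
\]
By (\ref{stay}), $\langle G,G_0\rangle\ne0$ for some $G_0\in C_0^\infty((-L,\infty)\times S^{n-1})$.
Pair $\partial_ru$ with $r^{-(n-1)/2}G_0(r-t,x/r)$ and integrate by parts.
This gives ${\cal N}_L(u)\ge c>0$ for large $T$.
Since $a>b$, this contradicts (\ref{NL}) and (\ref{univ}).
\end{pf}

\begin{pf}[Proof of Theorem \ref{T5}]
(i) Suppose that $v$ is global. By (\ref{mass}), $m(T)\ge c>0$ for large $T$.
The choice $\phi=t$ in (\ref{dual}) gives $m(T)\le CT^{n-a}y(T)^{1/p}$.
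If $a>n$, this contradicts (\ref{univ}).
If $a=n$, it shows that $m$ is bounded.
Then $y(T)\le m(2T)-m(T)\to0$, again a contradiction.

(ii) Let $p\le\{p_S(N)+p_F(n)\}/2$, so that $\sigma_0\le\sigma<2$ with $\sigma_0=\sigma_0(n,\mu)>0$.
By (\ref{logi}), $z$ increases to $z_1:=\min\{z_0,\sigma_0/C_1\}/2$ at a time
\[
T_*\sim C\e^{-(p-1)/\sigma},\qquad T_*<T(\e),
\]
and $z\ge z_1/16$ on $[T_*/4,T_*]$.
Since $|m|=z^{1/(p-1)}t^{n-a}$, (\ref{size}) gives $y\ge c$ on $[T_*/4,T_*/2]$.
Here and below the constants depend only on $n$ and $\mu$.

We may assume $T(\e)>4T_*$. Put $T_1=\min\{T(\e),e^{1/\{p(b-a)\}}T_*\}/4$.
As $\mu\le n+1$, (\ref{key}) is available,
and its weight is at least $1/e$ for $T_*/4\le S\le T\le T_1$.
It follows that $y\ge B>0$ on $[T_*,T_1]$, and then $T_1\le CT_*$ by Lemma \ref{L:it}.
Since $b-a\to0$ as $p\to p_S(N)$, this forces $T(\e)\le4CT_*$ when $p$ is close to $p_S(N)$.
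Thus (\ref{heat}) holds.
\end{pf}

\end{document}
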